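\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{known}{Theorem V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title[All weights of Sturmian rectangles]{All weights of Sturmian rectangles:\\ a reciprocity law and $C$-balance for every $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vukusic determined when the $m\times n$ rectangles of a Sturmian word have only two different weights. We determine the whole set of weights, for every slope and every size, by a reciprocity law for the largest and the smallest weight. We then characterise the $C$-balanced sizes for every $C$: they are those that can be reduced to zero by adding or removing at most $C$ balanced strips. We also find the largest imbalance among the rectangles with $m+n\le q$, where $q$ is the denominator of any convergent or semiconvergent of the slope. For the Fibonacci word and $q=F_k$ it is exactly $\fl{k/3}$, and no Sturmian word does better.
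\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha=[0;a_1,a_2,\dots]$ be irrational, with convergents $p_k/q_k$, and let $\sigma_i=\fl{(i+1)\alpha+\theta}-\fl{i\alpha+\theta}$ be a Sturmian word of slope $\alpha$. Its $m\times n$ \emph{rectangle} at position $i$ is the matrix $(\sigma_{i+k+l})_{0\le k<m,\,0\le l<n}$. The \emph{weight} of the rectangle is the sum of its entries. It equals $T_\alpha(\theta+i\alpha;m,n)$, where
\begin{equation}\label{eq:T}
T_\alpha(z;m,n)=\sum_{k=0}^{m-1}\bigl(\fl{z+(k+n)\alpha}-\fl{z+k\alpha}\bigr).
\end{equation}
We use \eqref{eq:T} for every real $\alpha$ and all integers $m,n\ge0$. It is symmetric in $m$ and $n$. Put
\[
W^+_\alpha(m,n)=\max_zT_\alpha(z;m,n),\qquad W^-_\alpha(m,n)=\min_zT_\alpha(z;m,n),\qquad \Delta_\alpha=W^+_\alpha-W^-_\alpha .
\]

For irrational $\alpha$ and $m\le n$, the function \eqref{eq:T} is a right-continuous step function of period $1$, with jumps $\pm1$ at $2m$ distinct points modulo $1$. The points $\theta+i\alpha$ are dense modulo $1$. Hence \emph{the weights that occur are exactly the integers in $[W^-_\alpha(m,n),W^+_\alpha(m,n)]$}, and there are $\Delta_\alpha(m,n)+1$ of them. We call the size $(m,n)$ \emph{$C$-balanced} if $\Delta_\alpha(m,n)\le C$, and \emph{balanced} if it is $1$-balanced.

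\subsection*{Previous results}
Berth\'e and Tijdeman \cite{BT} introduced balance for multidimensional words and estimated the imbalance of two-dimensional Sturmian words. Anselmo, Giammarresi, Madonia and Selmi \cite{AGMS} found a family of balanced sizes for the Fibonacci word, whose slope is $\gamma=(3-\sqrt5)/2$. Shallit and Vukusic \cite{SV} described all balanced sizes for quadratic slopes by finite automata. The strongest result is the following theorem of Vukusic, in which the sums are Ostrowski representations with respect to $\alpha$.

\begin{known}[{\cite[Theorem 2.1]{V}}]
Let $2\le m\le n$. Then $(m,n)$ is balanced if and only if one of the following holds for some $M$ and some $t\ge0$:
\begin{enumerate}
\item[(i)] $m=\sum_{k\le M}b_kq_k$ and $n=\sum_{k>M}b_kq_k$;
\item[(ii)] $m=\sum_{k\le M}b_kq_k$ and $n=q_M+\sum_{k\ge M+1+2t}b_kq_k$, with $b_M\neq0$ and $b_{M+1+2t}\ne0$;
\item[(iii)] $m=q_M$ and $n=\sum_{k<M}b_kq_k+\sum_{k\ge M+2t}b_kq_k$, with $b_{M+2t}\ne0$;
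\item[(iv)] $m=q_{M-1}+aq_M$ and $n=\sum_{k<M}b_kq_k+\sum_{k\ge M+1+2t}b_kq_k$, with $1\le a<a_{M+1}$ and $b_{M+1+2t}\ne0$.
\end{enumerate}
\end{known}

Theorem V decides whether $\Delta_\alpha(m,n)\le1$, but does not give the value of $\Delta_\alpha(m,n)$ otherwise. For large values we know only of estimates. Shallit and Vukusic \cite{SV} proved by computer that $\Delta_\gamma(F_{3k}/2,F_{3k}/2)\ge k$, where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers. Using \cite{BT} they concluded that this quantity is $\Theta(k)$. They also observed that, as a consequence, no automaton reading $m$, $n$ and $z$ in parallel can decide whether $z$ is the number of weights.

\subsection*{New results}
Our first theorem determines the set of weights in all cases.

\begin{theorem}[Reciprocity]\label{A}
Let $\alpha>0$ be real and let $m,n\ge0$ be integers.
\begin{enumerate}
\item[(i)] Put $(m',n')=(\fl{m\alpha},\fl{n\alpha}+1)$ if $\{m\alpha\}\le\{n\alpha\}$, and $(m',n')=(\fl{m\alpha}+1,\fl{n\alpha})$ otherwise. Then
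\[W^+_\alpha(m,n)+W^-_{1/\alpha}(m',n')=mn'+m'n.\]
\item[(ii)] Put $(m',n')=(\fl{m\alpha},\fl{n\alpha})$ if $\{m\alpha\}+\{n\alpha\}\le1$, and $(m',n')=(\fl{m\alpha}+1,\fl{n\alpha}+1)$ otherwise. Then
\[W^-_\alpha(m,n)+W^+_{1/\alpha}(m',n')=mn'+m'n.\]
\end{enumerate}
\end{theorem}

The elementary identities $W^\pm_{\alpha+1}=W^\pm_\alpha+mn$ and $W^\pm_{-\alpha}=-W^\mp_\alpha$ move any irrational slope into $(0,\frac12)$. There $m'\le\ce{m/2}$ and $n'\le\ce{n/2}$. So for $m,n\ge1$, after at most $\ce{\log_2\min(m,n)}$ applications of Theorem~\ref{A} one side is $0$ or $1$, and then
\[
W^\pm_\alpha(0,n)=0,\qquad W^-_\alpha(1,n)=\fl{n\alpha},\qquad W^+_\alpha(1,n)=\ce{n\alpha}.
\]

For example, $1/\gamma=3-\gamma$ gives $W_\gamma^\pm(m,n)=mn'+m'n-3m'n'+W_\gamma^\pm(m',n')$. Starting from $(7,17)$, rule (i) leads to $(3,6)$ and $(1,3)$, so $W^+_\gamma(7,17)=39+6+2=47$. Rule (ii) leads to $(3,7)$ and $(1,2)$, so $W^-_\gamma(7,17)=37+7+0=44$.

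The two recursions follow different paths. Nevertheless, the difference $\Delta_\alpha$ has a recursion of its own. For real numbers $L>0$ and $\lambda$, and for $x,y\in\Z L+\Z\lambda$, put
\[
D_{L,\lambda}(x,y)=\Delta_{\lambda/L}(|m|,|n|),\qquad\text{where } x\equiv m\lambda,\quad y\equiv n\lambda \pmod L .
\]
Thus $\Delta_\alpha(m,n)=D_{1,\alpha}(m\alpha,n\alpha)$. We check in Section~\ref{s:rec} that $D$ is well defined and symmetric in $x,y$. It is also unchanged when any one of $\lambda,x,y$ is negated or shifted by a multiple of $L$. We call $(L,\lambda;x,y)$ \emph{reduced} if $0<\lambda<L/2$ and $0<x\le y\le L/2$. For irrational $\lambda/L$ these symmetries make any quadruple reduced, unless $x$ or $y$ is $0$ modulo $L$, in which case $D=0$.

\begin{theorem}[The number of weights]\label{B}
If $(L,\lambda;x,y)$ is reduced, then
\[
D_{L,\lambda}(x,y)=\left\{\begin{array}{lll}
D_{L-\lambda,\lambda}(x,y)&\text{if }x+y\le L-\lambda,&\mathrm{(a)}\\[2pt]
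1+D_{L-2\lambda,\lambda}(x-\lambda,y-\lambda)&\text{if }x+y>L-\lambda\text{ and }y\ge\lambda,&\mathrm{(b)}\\[2pt]
1+D_{3\lambda-L,\lambda}(x-\lambda,y-\lambda)&\text{if }x+y>L-\lambda\text{ and }y<\lambda.&\mathrm{(c)}
\end{array}\right.
\]
For irrational $\alpha$, start from $(1,\alpha;m\alpha,n\alpha)$, and alternately reduce and apply this rule. The process terminates, and $\Delta_\alpha(m,n)$ is the number of steps of type {\rm(b)} or {\rm(c)}.
\end{theorem}

This leads to a description of the $C$-balanced sizes. A \emph{strip move} replaces $(m,n)\in\Z^2$ either by $(m\pm j,n)$, where $(j,|n|)$ is balanced, or by $(m,n\pm j)$, where $(|m|,j)$ is balanced.

\begin{theorem}[$C$-balanced sizes]\label{C}
Let $\alpha$ be irrational and let $C\ge0$ be an integer. Then $(m,n)$ is $C$-balanced if and only if at most $C$ strip moves lead from $(m,n)$ to a pair with a zero coordinate.
\end{theorem}

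The strips allowed in a move are those with a side of length $1$ and, up to transposition, those of the shapes (i)--(iv). So Theorem~\ref{C} extends the Ostrowski characterisation in Theorem V from $C=1$ to every $C$. In the example above, a shortest chain is $(7,17)\to(8,17)\to(8,21)\to(8,0)$.

Finally we determine how large $\Delta_\alpha$ can be. Let $c_1,\dots,c_r$ be positive integers with sum $A$. Call the partial sums $c_1+\dots+c_i$ \emph{walls}, and call an interval $[t,t+2]$ with $t\in\Z$ a \emph{domino}. Let $h(c_1,\dots,c_r)$ be the largest number of dominoes with disjoint interiors that fit into $[0,A]$ so that no two of them touch at a wall. A domino may straddle a wall. The dominoes $[3i,3i+2]$ never touch, so
\begin{equation}\label{eq:h}
\fl{(A+1)/3}\le h(c_1,\dots,c_r)\le\fl{A/2}.
\end{equation}

\begin{theorem}[Largest imbalance]\label{D}
Let $\alpha=[0;a_1,a_2,\dots]$ be irrational. Let $p/q=[0;c_1,\dots,c_r]$ in lowest terms, where $c_i=a_i$ for $i<r$ and $1\le c_r\le a_r$. Then
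\[\max_{m+n\le q}\Delta_\alpha(m,n)=h(c_1,\dots,c_r).\]
\end{theorem}

\begin{corollary}\label{E}
For every irrational $\alpha\in(0,1)$ and every $k\ge3$,
\[\max_{m+n\le F_k}\Delta_\alpha(m,n)\ \ge\ \max_{m+n\le F_k}\Delta_\gamma(m,n)=\fl{k/3}.\]
Moreover, $\Delta_\gamma(F_{3k}/2,F_{3k}/2)=k$ for every $k\ge1$.
\end{corollary}

So the lower bound of \cite{SV} is the exact value, and those squares are extremal for their perimeter.

The proofs are self-contained and do not use Theorem V. The translation of the problem into counting points $k\alpha$ in arcs comes from \cite{BT,V}. Passing from $\alpha$ to $1/\alpha$ by counting lattice points along the other axis is classical \cite{HL}. Renormalising codings of rotations is also standard; see \cite{Ad}. Our starting point is that the \emph{maximum over all positions} passes through this step exactly, with no error term and no branching.

\section{Arcs of arbitrary length}

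For real $\alpha,\delta$ and an integer $m\ge0$, put
\[
M(\alpha,\delta,m)=\max_z\sum_{k=0}^{m-1}\bigl(\fl{z+k\alpha+\delta}-\fl{z+k\alpha}\bigr).
\]
The minimum of the same sum is $-M(\alpha,-\delta,m)$. For $0\le\delta\le1$, the sum counts the points $0,\alpha,\dots,(m-1)\alpha$ in a half-open arc of length $\delta$ in $\mathbb R/\Z$.

\begin{proposition}\label{P}
Let $\alpha>0$, $0\le\delta\le1$ and $j=\fl{m\alpha}$. Then
\[
M(\alpha,\delta,m)=\begin{cases}
M(1/\alpha,\ \delta/\alpha,\ j+1)&\text{if }\{m\alpha\}\ge\delta,\\
m+M(1/\alpha,\ (\delta-1)/\alpha,\ j)&\text{if }\{m\alpha\}\le\delta.
\end{cases}
\]
\end{proposition}

\begin{proof}
Given $z$, colour an integer $k$ black if $z+k\alpha\in[0,\delta)+\Z$, and white otherwise. Then $M(\alpha,\delta,m)$ is the largest number of black points in a window of $m$ consecutive integers, over all windows and all $z$. Put $t_l=(l-z)/\alpha$ for $l\in\Z$. The black integers are those in the intervals $[t_l,t_l+\delta/\alpha)$, and the white integers are those in the intervals $[t_l+\delta/\alpha,t_{l+1})$.

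If a window starts in the black interval beginning at $t_l$, slide it left until it starts at $\ce{t_l}$. Each step adds a black point. If it starts in the white interval ending at $t_l$, slide it right until it starts at $\ce{t_l}$. Each step removes a white point. In neither case does the number of black points decrease. So it suffices to consider the windows $\Z\cap[t,t+m)$ with $t=t_l$. As $z$ varies, $t$ takes every real value.

If $\{m\alpha\}\ge\delta$, then $(j+\delta)/\alpha\le m<(j+1)/\alpha$. The number of black points in the window is therefore
\[
\sum_{i=0}^{j}\#\bigl(\Z\cap[t+i/\alpha,\ t+(i+\delta)/\alpha)\bigr).
\]
If $\{m\alpha\}\le\delta$, then $j/\alpha\le m\le(j+\delta)/\alpha$. The number of white points in the window is therefore
\[
\sum_{i=0}^{j-1}\#\bigl(\Z\cap[t+(i+\delta)/\alpha,\ t+(i+1)/\alpha)\bigr).
\]
Use $\#(\Z\cap[a,b))=\fl{-a}-\fl{-b}$ and reverse the order of summation. The first sum then has maximum $M(1/\alpha,\delta/\alpha,j+1)$, and the second has minimum $-M(1/\alpha,(\delta-1)/\alpha,j)$.
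\end{proof}

The value of $M$ depends only on $\pm\alpha$ modulo $1$. Also $M(\alpha,\delta+1,m)=M(\alpha,\delta,m)+m$ and $M(\alpha,\delta,1)=\ce\delta$. So Proposition~\ref{P} gives the extreme counts for arcs of \emph{any} length in $O(\log m)$ steps. With $\delta=n\beta$, it gives the extreme weights of the $m\times n$ rectangles in the two-parameter array $\fl{z+k\alpha+(l+1)\beta}-\fl{z+k\alpha+l\beta}$, as $z$ varies.

\section{The reciprocity law}\label{s:rec}

For $m<0$ let $\sum_{k=0}^{m-1}$ mean $-\sum_{k=m}^{-1}$. For all $m,n\in\Z$ put
\begin{align*}
f_\alpha(z;m,n)&=\sum_{k=0}^{m-1}\sum_{l=0}^{n-1}\bigl(\{z+(k+l)\alpha\}-\{z+(k+l+1)\alpha\}\bigr)\\
&=\sum_{k=0}^{m-1}\bigl(\{z+k\alpha\}-\{z+k\alpha+n\alpha\}\bigr).
\end{align*}
For $m,n\ge0$ this equals $T_\alpha(z;m,n)-mn\alpha$. The first expression is symmetric in $m,n$. The second shows that $f_\alpha$ depends on $n$ only through $n\alpha$ modulo $1$, and by symmetry the same holds for $m$. Splitting the sum gives
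\begin{equation}\label{eq:coc}
f_\alpha(z;m+j,n)=f_\alpha(z;m,n)+f_\alpha(z+m\alpha;j,n).
\end{equation}
In particular, $f_\alpha(z;-m,n)=-f_\alpha(z-m\alpha;m,n)$. We also have $f_{\alpha+1}=f_\alpha$. Reversing both sums gives $f_{-\alpha}(z;m,n)=-f_\alpha(z-(m+n-1)\alpha;m,n)$.

For $x\equiv m\lambda$ and $y\equiv n\lambda\pmod L$, define
\[E_{L,\lambda}(x,y)=\max_z f_{\lambda/L}(z;m,n).\]
By the identities above, $E$ is well defined, symmetric in $x,y$, and $L$-periodic in each of $\lambda,x,y$. It satisfies $E_{L,\lambda}(-x,-y)=E_{L,\lambda}(x,y)$ and $E_{L,\lambda}(x,-y)=-\min_zf_{\lambda/L}(z;m,n)$. Hence
\[D_{L,\lambda}(x,y)=E_{L,\lambda}(x,y)+E_{L,\lambda}(x,-y),\]
and $D$ has the symmetries stated in the introduction. Finally,
\begin{equation}\label{eq:EM}
E_{L,\lambda}(x,y)=M(\lambda/L,\ y/L,\ m)-my/L\qquad\text{if }x\equiv m\lambda\ (\mathrm{mod}\ L)\text{ and }m\ge0.
\end{equation}
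From now on, all arguments of $E_{L,\lambda}$ and $D_{L,\lambda}$ lie in $\Z L+\Z\lambda$.

\begin{lemma}\label{L:rec}
If $L,\lambda>0$, $s,t\ge0$ and $s+t\le L$, then
\[E_{L,\lambda}(s,-t)=\frac{st}{L\lambda}+E_{\lambda,L}(s,t).\]
\end{lemma}

\begin{proof}
Both sides vanish if $st=0$, so let $s,t>0$. By scaling we may take $L=1$ and $\lambda=\alpha$. Then $0<s<1$. So there is an integer $m>0$ such that, with $j=\fl{m\alpha}$, either $s=m\alpha-j$ or $s=j+1-m\alpha$.

In the first case $\{m\alpha\}=s\le1-t$ and $-s\equiv j\pmod\alpha$. By \eqref{eq:EM} and Proposition~\ref{P},
\begin{align*}
E_{1,\alpha}(s,-t)&=M(\alpha,1-t,m)-m(1-t)=mt+M(1/\alpha,-t/\alpha,j)\\
&=mt-jt/\alpha+E_{\alpha,1}(-s,-t)=st/\alpha+E_{\alpha,1}(s,t).
\end{align*}
In the second case $\{m\alpha\}=1-s\ge t$ and $s\equiv j+1\pmod\alpha$. In the same way,
\begin{align*}
E_{1,\alpha}(s,-t)=E_{1,\alpha}(-s,t)&=M(\alpha,t,m)-mt=M(1/\alpha,t/\alpha,j+1)-mt\\
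&=(j+1)t/\alpha-mt+E_{\alpha,1}(s,t)=st/\alpha+E_{\alpha,1}(s,t).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(i) By symmetry we may assume $\{m\alpha\}\le\{n\alpha\}$. Then $s=m\alpha-m'$ and $t=n'-n\alpha$ are nonnegative and $s+t\le1$. Modulo $\alpha$ we have $s\equiv-m'$ and $t\equiv n'$. So Lemma~\ref{L:rec} with $(L,\lambda)=(1,\alpha)$ reads
\[
W^+_\alpha(m,n)-mn\alpha=\frac{(m\alpha-m')(n'-n\alpha)}\alpha+\frac{m'n'}\alpha-W^-_{1/\alpha}(m',n').
\]

(ii) For one choice of sign, $(s,t)=\pm(m\alpha-m',n\alpha-n')$ satisfies $s,t\ge0$ and $s+t\le1$. Now Lemma~\ref{L:rec} reads
\[
mn\alpha-W^-_\alpha(m,n)=\frac{(m\alpha-m')(n\alpha-n')}\alpha+W^+_{1/\alpha}(m',n')-\frac{m'n'}\alpha .
\]
Expanding the products gives both assertions.
\end{proof}

\section{The recursion for the imbalance}

\begin{lemma}\label{L:rules}
Let $L,\lambda>0$. Then
\begin{align}
D_{L,\lambda}(x,y)&=D_{\lambda,L}(x,y)&&\text{if }|x|+|y|\le\min(L,\lambda),\label{eq:swap}\\
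D_{L,\lambda}(x,y)&=D_{L-\lambda,\lambda}(x,y)&&\text{if }\lambda<L\text{ and }|x|+|y|\le L-\lambda,\label{eq:cut}\\
D_{L,\lambda}(x,y)&=\frac x\lambda+E_{\lambda,L}(x,y)+E_{\lambda,L}(x,L-y)&&\text{if }0\le x\le y\le L-x.\label{eq:lin}
\end{align}
In particular, in the range of \eqref{eq:lin}, the number $D_{L,\lambda}(x,y)-x/\lambda$ depends only on the classes of $L,x,y$ modulo $\lambda$.
\end{lemma}

\begin{proof}
For \eqref{eq:swap} we may assume $x,y\ge0$. Lemma~\ref{L:rec}, applied to $(L,\lambda)$ and to $(\lambda,L)$, gives
\[
E_{L,\lambda}(x,-y)-E_{\lambda,L}(x,y)=\frac{xy}{L\lambda}=E_{\lambda,L}(x,-y)-E_{L,\lambda}(x,y).
\]
This rearranges to \eqref{eq:swap}. Under the hypothesis of \eqref{eq:cut}, the symmetries of $D$ and \eqref{eq:swap} give $D_{L,\lambda}=D_{L,L-\lambda}=D_{L-\lambda,L}=D_{L-\lambda,\lambda}$ at $(x,y)$. For \eqref{eq:lin}, add the cases $(s,t)=(x,y)$ and $(s,t)=(x,L-y)$ of Lemma~\ref{L:rec}.
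\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Rule (a) is \eqref{eq:cut}. Assume $x+y>L-\lambda$ and put $\rho=L-2\lambda>0$, so that $E_{\lambda,L}=E_{\lambda,\rho}$. Lemma~\ref{L:rec} with $(s,t)=(v,\lambda-x)$ gives
\begin{equation}\label{eq:v}
E_{\lambda,\rho}(x,v)=\frac{v(\lambda-x)}{\lambda\rho}+E_{\rho,\lambda}(v,\lambda-x)\qquad\text{if }0\le v\le x\le\lambda.
\end{equation}

\emph{Rule (b) when $x\ge\lambda$.} We have $0\le x-\lambda\le y-\lambda\le\rho-(x-\lambda)$. So the rule follows from the last sentence of Lemma~\ref{L:rules}.

\emph{Rule (b) when $x<\lambda$.} Put $w=y-\lambda$. The hypotheses give $0\le w\le\rho-w<x$. By \eqref{eq:lin} and \eqref{eq:v},
\begin{align*}
D_{L,\lambda}(x,y)&=\frac x\lambda+E_{\lambda,\rho}(x,w)+E_{\lambda,\rho}(x,\rho-w)\\
&=\frac x\lambda+\frac{\lambda-x}\lambda+E_{\rho,\lambda}(w,\lambda-x)+E_{\rho,\lambda}(-w,\lambda-x)\\
&=1+D_{\rho,\lambda}(x-\lambda,y-\lambda).
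\end{align*}

\emph{Rule (c).} Put $w=\lambda-y>0$. The hypotheses give $\rho+w<x\le\lambda-w$. In particular $3\lambda-L=\lambda-\rho>0$. By \eqref{eq:lin}, Lemma~\ref{L:rec} and \eqref{eq:v},
\begin{align*}
D_{L,\lambda}(x,y)&=\frac x\lambda+E_{\lambda,\rho}(x,-w)+E_{\lambda,\rho}(x,\rho+w)\\
&=\frac x\lambda+\frac{xw+(\rho+w)(\lambda-x)}{\lambda\rho}+E_{\rho,\lambda}(w,x)+E_{\rho,\lambda}(w,\lambda-x)\\
&=1+\frac w\rho+E_{\rho,\lambda}(w,x)+E_{\rho,\lambda}(w,\lambda-x).
\end{align*}
Since $w\le x\le\lambda-w$, formula \eqref{eq:lin} for the pair $(\lambda,\rho)$ turns this into
\begin{equation}\label{eq:c}
D_{L,\lambda}(x,y)=1+D_{\lambda,\rho}(w,x).
\end{equation}
Finally $w+(\lambda-x)\le\lambda-\rho$, so \eqref{eq:cut} gives
\[
D_{\lambda,\rho}(w,x)=D_{\lambda,\rho}(w,\lambda-x)=D_{\lambda-\rho,\rho}(w,\lambda-x)=D_{3\lambda-L,\lambda}(x-\lambda,y-\lambda).
\]

\emph{Termination.} Steps (b) and (c) lower the nonnegative integer $D$ by one, so there are finitely many of them. Step (a), followed by reduction, produces
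\[
\bigl(L-\lambda,\ \min(\lambda,L-2\lambda);\ x,\ \min(y,L-\lambda-y)\bigr).
\]
It leaves $x$ unchanged and performs one step of the subtractive Euclidean algorithm on the incommensurable numbers $\lambda$ and $L-\lambda$. An infinite run of such steps would force $L\to0$, contrary to $L\ge2x>0$. So the process stops, and it stops only when $D=0$.
\end{proof}

\section{Decomposition into balanced strips}

We must find a strip move that lowers the imbalance by one. We first find it at a step of type (b) or (c), and then carry it back through the preceding steps of type (a). Note that $D_{L,\lambda}(\lambda,y)\le1$ always holds, because this is the imbalance of a rectangle with a side of length $1$.

\begin{lemma}\label{L:local}
Let $(L,\lambda;x,y)$ be reduced with $x+y>L-\lambda$, and let $d=D_{L,\lambda}(x,y)$. Then at least one of the following holds.
\begin{enumerate}
\item[(X)] There is $u\in\Z L+\Z\lambda$ with $0\le u\le y$ and $|x-u|\le y$ such that $D_{L,\lambda}(u,y)\le1$ and $D_{L,\lambda}(x-u,y)=d-1$.
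\item[(Y)] We have $x\le\lambda$ and $D_{L,\lambda}(x,y-\lambda)=d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=L-2\lambda$. If $x\ge\lambda$, then (X) holds with $u=\lambda$, by \eqref{eq:lin}. If $y<\lambda$, then \eqref{eq:c} gives $d-1=D_{\lambda,L}(x,\lambda-y)$. Since $x+(\lambda-y)\le\lambda$, (Y) follows from \eqref{eq:swap}.

It remains to treat $x<\lambda\le y$. Put $w=y-\lambda$, so that $0\le w\le\rho-w<x$. Write
\[\lambda-x=k\rho+r,\qquad k\in\Z,\quad -w\le r<\rho-w.\]
Then $k\ge0$, and rule (b) gives $d-1=D_{\rho,\lambda}(r,w)$.

\emph{Suppose $r\ge w$.} Then $w\le r\le\lambda-x\le\lambda-w$. Hence $w+x\le\lambda$ and $w+r\le\min(\lambda,\rho)$. Using in turn \eqref{eq:swap}, the symmetries of $D$, \eqref{eq:lin} and \eqref{eq:swap}, we get
\[
D_{L,\lambda}(w,x)=D_{\lambda,L}(w,x)=D_{\lambda,\rho}(w,\lambda-x)=D_{\lambda,\rho}(w,r)=D_{\rho,\lambda}(w,r)=d-1.
\]
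So (Y) holds.

\emph{Suppose $|r|\le w$.} Put $u=x+r=\lambda-k\rho$. Then $0<u\le\lambda\le y$ and $|x-u|=|r|\le y$. By \eqref{eq:lin},
\[D_{L,\lambda}(|r|,y)=D_{\rho,\lambda}(|r|,w)=d-1.\]
To obtain (X), it remains to show that $D_{L,\lambda}(u,y)\le1$. This is clear if $k=0$, so let $k\ge1$.

We have $u\equiv(2k+1)\lambda\pmod L$. Thus $D_{L,\lambda}(u,y)$ is the difference between the largest and the smallest number of the points $0,\lambda,\dots,2k\lambda$ in a half-open arc of length $y$ in $\mathbb R/L\Z$. These points are $-i\rho$ for $0\le i\le k$, and $\lambda-i\rho$ for $0\le i<k$. In cyclic order, the gaps between them are
\[
u+\rho,\ \underbrace{\rho,\dots,\rho}_{k-1},\ u+\rho,\ \underbrace{\rho,\dots,\rho}_{k}.
\]
Any $k$ consecutive gaps include at most one long gap, so their sum is at most $u+k\rho=\lambda\le y$. Taking complements, any $k+1$ consecutive gaps have sum at least $L-\lambda\ge y$. So every such arc contains $k$ or $k+1$ points.
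\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Write $D=D_{1,\alpha}$. By \eqref{eq:coc}, $D$ is subadditive in each variable. A strip move therefore changes the imbalance by at most one. This proves the ``if'' part.

For the converse, let $x,y\in\Z+\Z\alpha$ be non-integers. By induction it suffices to prove the following claim: there is $u\in\Z+\Z\alpha$ with $D(u,y)\le1$ and $D(x-u,y)=D(x,y)-1$, or the same holds with $x$ and $y$ interchanged. Indeed, if $u\equiv\pm j\alpha\pmod1$, then subtracting $u$ is a strip move of width $j$. By the symmetries of $D$ we may assume $0<x\le y\le\frac12$.

Let $L_0=1$, let $\lambda_0$ be the distance from $\alpha$ to $\Z$, and put $L_{i+1}=L_i-\lambda_i$ and $\lambda_{i+1}=\min(\lambda_i,L_i-2\lambda_i)$. Repeated use of \eqref{eq:cut} gives
\begin{equation}\label{eq:tr}
D(u,v)=D_{L_i,\lambda_i}(u,v)\qquad\text{if }|u|+|v|\le L_i .
\end{equation}
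The right side is unchanged by $v\mapsto L_i-v$. Hence
\begin{equation}\label{eq:refl}
D(u,v)=D(u,L_i-v)\qquad\text{if }0\le u\le v\le L_i-u.
\end{equation}

Run the algorithm of Theorem~\ref{B} from $(L_0,\lambda_0;x,y)$ for as long as rule (a) applies. It passes through reduced quadruples $(L_i,\lambda_i;x,y_i)$, $0\le i\le N$, where $y_0=y$ and $y_i=\min(y_{i-1},L_i-y_{i-1})$. Write the last one as $(L,\lambda;x,Y)$. Then $x+Y>L-\lambda$, and $d:=D_{L,\lambda}(x,Y)=D(x,y)$.

For $1\le i\le N$, let $\varphi_i$ be the identity or the reflection $v\mapsto L_i-v$, chosen so that $\varphi_i(y_i)=y_{i-1}$. Put $\varphi=\varphi_1\circ\dots\circ\varphi_N$. This is an isometry of $\mathbb R$ that preserves $\Z+\Z\alpha$, and $\varphi(Y)=y$. Each $\varphi_i$ preserves the interval $[u,L_i-u]$, which is contained in $[u,L_{i-1}-u]$. So \eqref{eq:refl} and \eqref{eq:tr} give
\begin{equation}\label{eq:lift}
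D(u,\varphi(v))=D_{L,\lambda}(u,v)\qquad\text{if }0\le u\le v\le L-u.
\end{equation}

Apply Lemma~\ref{L:local} to $(L,\lambda;x,Y)$. In case (X), both $u$ and $|x-u|$ are at most $Y\le L/2$. So \eqref{eq:lift} with $v=Y$ gives $D(u,y)\le1$ and $D(x-u,y)=d-1$.

In case (Y) we have $x\le\lambda\le L-x$. So \eqref{eq:lift} gives $D(x,\varphi(\lambda))=D_{L,\lambda}(x,\lambda)\le1$. Moreover $y-\varphi(\lambda)=\pm(Y-\lambda)$, so \eqref{eq:tr} gives
\[D(x,y-\varphi(\lambda))=D_{L,\lambda}(x,Y-\lambda)=d-1.\]
This proves the claim in both cases.
\end{proof}

\section{The largest imbalance}

For coprime integers $q\ge1$ and $p$, put $H(q,p)=\max_{x,y\in\Z}D_{q,p}(x,y)$. It depends only on $q$ and on $\pm p$ modulo $q$.

\begin{lemma}\label{L:H}
If $0<p<q/2$, then $H(q,p)=\max\{H(q-p,p),\ 1+H(q-2p,p)\}$.
\end{lemma}

\begin{proof}
Put $\rho=q-2p$. The maximum $H(q-p,p)$ is attained with $0\le x,y\le(q-p)/2$, so \eqref{eq:cut} gives $H(q,p)\ge H(q-p,p)$. The maximum $H(\rho,p)$ is attained with $0\le x\le y\le\rho/2$. For such $x,y$, \eqref{eq:lin} gives $D_{q,p}(x+p,y+p)=1+D_{\rho,p}(x,y)$. This proves ``$\ge$''.

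For ``$\le$'', apply Theorem~\ref{B} to a reduced quadruple attaining $H(q,p)$. Cases (a) and (b) give the required bound at once. In case (c) we have $\rho<p$, and the bound is $1+H(3p-q,p)=1+H(p-\rho,\rho)$. By the inequality ``$\ge$'' for the pair $(p+\rho,\rho)$, this is at most $H(p+\rho,\rho)=H(q-p,p)$.
\end{proof}

\begin{lemma}\label{L:dom}
If $p/q=[0;c_1,\dots,c_r]$ in lowest terms, with $r\ge0$ and all $c_i\ge1$, then $H(q,p)=h(c_1,\dots,c_r)$.
\end{lemma}

\begin{proof}
We use induction on $q$. If $q=1$, the sequence is empty or equals $(1)$, and both sides are $0$. If $q=2$, it equals $(2)$ or $(1,1)$, and both sides are $1$.

Let $q\ge3$. Replacing $(1,c_2,c_3,\dots)$ by $(c_2+1,c_3,\dots)$ replaces $p$ by $q-p$, so it does not change $H$. It does not change $h$ either, because two dominoes cannot touch at $1$. So we may assume $c_1\ge2$, and then $p<q/2$. We have $p/(q-p)=[0;c_1-1,c_2,\dots]$. Shifting dominoes to the right by $1$ shows that $h(c_1,c_2,\dots)\ge h(c_1-1,c_2,\dots)$. Also, in an optimal configuration we may slide the first domino to $[0,2]$.

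Suppose $c_1\ge3$. Then $p/(q-2p)=[0;c_1-2,c_2,\dots]$. Since $2$ is not a wall, $h(c_1,c_2,\dots)=1+h(c_1-2,c_2,\dots)$. So $h$ satisfies the recursion of Lemma~\ref{L:H}.

Suppose $c_1=2$. Then $r\ge2$ and $p/(q-2p)\equiv[0;c_3,\dots]\pmod1$. We must show that
\[h(2,c_2,\dots)=\max\{h(1,c_2,\dots),\ 1+h(c_3,\dots)\}.\]
The domino $[0,2]$ can be added to any configuration in $[2+c_2,A]$, which completes the proof of ``$\ge$''. Conversely, take an optimal configuration containing $[0,2]$. Since $2$ is a wall, its other dominoes lie in $[3,A]$. If $c_2=1$, there are at most $h(c_3,\dots)$ of them. If $c_2\ge2$, then $3$ is not a wall, so we may move the first domino to $[1,3]$. The total is then at most $h(1,c_2,\dots)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
A rational number in the closed interval between $p/q$ and $\alpha$ has the form $[0;c_1,\dots,c_{r-1},u/v]$, with $u/v\ge c_r$ in lowest terms. Its denominator is
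\[uq_{r-1}+vq_{r-2}\ge c_rq_{r-1}+q_{r-2}=q,\]
where $q_{-1}=0$. So as $\beta$ moves from $p/q$ to $\alpha$, the points $-k\beta$ with $0\le k<q$ stay distinct modulo $1$ and keep their cyclic order.

Let $m\le n$ and $m+n\le q$. The function $T_\beta(\,\cdot\,;m,n)$ jumps by $-1$ at $-k\beta$ for $0\le k<m$, and by $+1$ at $-k\beta$ for $n\le k<m+n$. It has no other jumps. Its maximum minus its minimum depends only on the cyclic order of these points. Hence
\begin{equation}\label{eq:rat}
\Delta_\alpha(m,n)=\Delta_{p/q}(m,n)=D_{q,p}(mp,np)\qquad\text{if }m+n\le q.
\end{equation}
Every residue modulo $q$ is $\pm mp$ for some $0\le m\le q/2$. So the maximum of \eqref{eq:rat} over $m+n\le q$ is $H(q,p)$. Now apply Lemma~\ref{L:dom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
For each $A\ge1$, exactly one sequence $(c_1,\dots,c_r)$ in Theorem~\ref{D} has sum $A$. Let $Q_A$ be the corresponding denominator, and put $Q_0=1$. Then $Q_1=1$, and for $A\ge1$ we have $Q_{A+1}=Q_A+Q_B$ for some $B<A$. Hence $Q_A\le F_{A+1}$. Theorem~\ref{D} and \eqref{eq:h} with $A=k-1$ now give $\max_{m+n\le F_k}\Delta_\alpha(m,n)\ge\fl{k/3}$.

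For $\gamma=[0;2,1,1,\dots]$ we have $Q_{k-1}=F_k$, and every integer in $[2,A]$ is a wall. So no two dominoes may touch, and $h=\fl{(A+1)/3}=\fl{k/3}$.

Finally let $q=F_{3k}$ and $p=F_{3k-2}$. Here $q$ is even and $p$ is odd, so \eqref{eq:rat} gives $\Delta_\gamma(q/2,q/2)=D_{q,p}(q/2,q/2)$. Call this number $d_k$. Then $d_1=1$. For $k\ge2$ we have $q-2p=F_{3k-3}$ and $p\equiv-F_{3k-5}\pmod{F_{3k-3}}$. Rule (b) therefore gives $d_k=1+d_{k-1}$, and so $d_k=k$.
\end{proof}

\end{document}
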